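# Unipotent invariants and the cluster structure of twisted products of flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bi's theorem on the Bao–Ye cluster algebra of a twisted product of flag varieties. This algebra is locally acyclic, it is the coordinate ring of the variety, and its cluster monomials are classes of real simple objects in a category $\mathscr C_{v,\beta}$. We identify the Grothendieck ring of $\mathscr C_{v,\beta}$ with a ring of unipotent invariants and read the seed off a Gauss decomposition. One calculation, comparing $v$ with $vs_i$, then yields all three assertions. It also shows that the cluster algebra and the Grothendieck ring agree once the frozen variables are inverted.

## 1. Introduction

### 1.1. The theorem

Let $G$ be a simple, simply connected complex group of simply-laced type, with opposite Borel subgroups $B^\pm=TU^\pm$. Write $i\sim j$ for adjacent Dynkin vertices. Fix a word $\beta=(i_1,\dots,i_r)$ with Demazure product $\delta(\beta)$, and an element $v\le\delta(\beta)$ of length $m$. Let $p_1<\dots<p_m$ be the lexicographically first positions of $\beta$ spelling a reduced word for $v$. Call these positions *selected*.

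**The variety.** Let
$$\mathring{\mathcal Z}_\beta=B^+s_{i_1}B^+\times^{B^+}\cdots\times^{B^+}B^+s_{i_r}B^+/B^+ .$$
The variety $\mathring{\mathcal Z}_{v,\beta}$ is the preimage of $B^-vB^+/B^+$ under multiplication. The group $U(v)=U^+\cap vU^-v^{-1}$ acts on $\mathring{\mathcal Z}_\beta$ from the left.

**The seed.** Let $k^+$ and $k^-$ be the next and previous occurrences of the letter $i_k$, or $\pm\infty$ if there is none. The seed $\mathbf s(\beta)$ has vertices $1,\dots,r$, and $k$ is frozen when $k^+=\infty$. The nonzero entries in a mutable column $k$ are
$$b_{lk}=\begin{cases}1&\text{if } l=k^+,\text{ or if } i_l\sim i_k\text{ and } l<k<l^+<k^+,\\ -1&\text{if } l=k^-,\text{ or if } i_l\sim i_k\text{ and } k<l<k^+<l^+.\end{cases}\tag{1}$$

Label the $e$-th occurrence of $i$ by $(i,e)$, for $1\le e\le N_i$. For $d=1,\dots,m$, put $i=i_{p_d}$, and let $\sigma_d$ and $\tau_d$ count the selected and unselected occurrences of $i$ in $[1,p_d]$. Stage $d$ mutates successively at
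$$(i,\tau_d+1),\ \dots,\ (i,N_i-\sigma_d).\tag{2}$$
Put $h_d=(i,N_i-\sigma_d+1)$. After all stages, freeze the neighbours of $h_1,\dots,h_m$ and delete $h_1,\dots,h_m$. The result is the Bao–Ye seed $\mathbf s(v,\beta)$.

We write $\mathcal A_0$ for the integral cluster algebra with noninvertible frozen variables. The subscript $\mathrm{loc}$ means that they are inverted.

**The category.** Fix a complete duality datum $\mathbb D$ in the Hernandez–Leclerc category $\mathscr C^{\mathbb Z}$. The affine cuspidal module $C_a^\beta$ is the $i_a$-th member of the complete datum $\mathscr S_{i_{a-1}}\cdots\mathscr S_{i_1}\mathbb D$, where the $\mathscr S_i$ are the reflections of duality data [KKOP]. These modules generate $\mathscr C(\beta)$ under tensor products, subquotients and extensions.

Extend $(i_{p_1},\dots,i_{p_m})$ to a reduced word $\mathbf w$ for $w_0$. Let $\dot\beta_v=\mathbf w\,\mathbf w^*\,\mathbf w\cdots$, where $\alpha_{i^*}=-w_0\alpha_i$. The modules $C_a^{\dot\beta_v}$ with $a>m$ generate $\mathscr C^v$ under the same operations. Put $\mathscr C_{v,\beta}=\mathscr C(\beta)\cap\mathscr C^v$.

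**Theorem.** *For every $\beta$, every $v\le\delta(\beta)$ and every complete duality datum $\mathbb D$:*

**(a)** *There is an injective ring homomorphism $\mathcal A_0(\mathbf s(v,\beta))\hookrightarrow K_0(\mathscr C_{v,\beta})$ sending every cluster monomial to the class of a real simple object.*

**(b)** *The cluster algebra $\mathcal A_0(\mathbf s(v,\beta))_{\rm loc}$ is locally acyclic.*

**(c)** *$\mathcal A_0(\mathbf s(v,\beta))_{\rm loc}\otimes\mathbb C\cong\mathbb C[\mathring{\mathcal Z}_{v,\beta}]$.*

**(d)** *$K_0(\mathscr C_{v,\beta})\otimes\mathbb C\cong\mathbb C[\mathring{\mathcal Z}_\beta]^{U(v)}$, and the map in (a) becomes an isomorphism after inverting the frozen variables.*

### 1.2. Previous results

Parts (a)–(c) are the main theorem of Bi [Bi1, Theorem 1.1]. The categorification for $v=e$ is due to Kashiwara–Kim–Oh–Park [KKOP]; see also Qin [Q]. Bao and Ye [BY], extending Ménard [Mé], constructed the seed and identified its upper cluster algebra with the coordinate ring. Cluster structures on braid varieties were constructed in [CGGLSS, GLSBS, GLSB].

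Bi proves (a) by following Lusztig parameters of global basis elements through braid moves and then through the mutations (2). For (b) and (c), Bi identifies $\mathbf s(v,\beta)$ with a weave seed, then imports local acyclicity from [CGGLSS] and the coordinate ring from [BY]. This is the only earlier proof of the full theorem that I know.

Later, Bi [Bi2] used weaves and triangular bases to prove a quantum form of the localized equality in (d), for braid varieties and duality data coming from Q-data. Further comparisons with weaves appear in [HJKP, Ch].

### 1.3. What is new

The contribution is the proof, together with (d) for arbitrary $v$ and $\mathbb D$. Like [Bi1], we take the theory of the ambient category $\mathscr C(\beta)$ from [KKOP]. Beyond that we use only standard facts about algebraic groups, braids and cluster algebras. The argument needs no weaves, quantum seeds, global bases or Lusztig parameters. It uses no result of [Bi1], [BY] or the braid variety literature: local acyclicity and the coordinate ring are both obtained directly.

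We do not reprove the comparison with weave seeds, which is an intermediate step in [Bi1]. We also do not settle the unlocalized equality conjectured there.

Several ideas are borrowed. Leclerc [L] studied Richardson varieties through unipotent invariants. Our functions $H_a^\lambda$ and $t_a$ are versions of the grid minors of [GLSB] and the parameters of [MR], and [GLSB] also defines seeds by a 2-form. Bao and Ye also enlarge $v$ one reflection at a time. Section 6 applies the sink-recurrence criterion of [GLSBS] along the Kazhdan–Lusztig recursion for $R$-polynomials.

## 2. Conventions and quoted results

### 2.1. The group

Normalize the invariant form by $(\alpha_i,\alpha_i)=2$. Write $\rho^\vee$ for the cocharacter of a root $\rho$, and $h^\lambda$ for the value of a weight $\lambda$ on $h\in T$. In the $i$-th copy of $SL_2$, put
$$E_i(c)=\begin{pmatrix}1&c\\0&1\end{pmatrix},\quad F_i(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},\quad \dot s_i=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad B_i(c)=E_i(c)\dot s_i .$$
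For $c\ne0$,
$$B_i(c)=F_i(1/c)\,\alpha_i^\vee(c)\,E_i(-1/c),\qquad \dot s_i^{-1}F_i(c)=F_i(-1/c)\,\alpha_i^\vee(c)\,E_i(1/c).\tag{3}$$

Lifts $\dot w$ are formed from reduced words. If $w\alpha_i=\alpha_j$, then $\dot w\dot s_i=\dot s_j\dot w$, which forces $\dot wF_i(c)\dot w^{-1}=F_j(c)$.

Let $\chi_i:U^\pm\to\mathbb C$ be the additive character reading the $\pm\alpha_i$ coordinate. Its kernel is normalized by the $i$-th $SL_2$. Hence
$$\xi B_i(c)\in B_i(c+\chi_i(\xi))\,U^+\qquad(\xi\in U^+).\tag{4}$$
For dominant $\lambda$, let $\Delta_\lambda$ be the regular function on $G$ equal to $h^\lambda$ on $U^-hU^+$. Abbreviate $\Delta_{\varpi_i}$ to $\Delta_i$.

Put
$$R=\mathbb C[z_1,\dots,z_r],\qquad g_a=B_{i_1}(z_1)\cdots B_{i_a}(z_a).$$
The flags $g_aB^+$ identify $\mathbb C^r$ with $\mathring{\mathcal Z}_\beta$. By (4), the left action of $U^+$ satisfies
$$g_a(\xi\cdot z)\in\xi\, g_a(z)\,U^+.\tag{5}$$

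### 2.2. Cluster algebras

An entry $b_{lk}>0$ means $b_{lk}$ arrows $k\to l$. We extend exchange matrices to skew-symmetric square matrices, allowing rational entries between frozen vertices. These extra entries are ignored when comparing seeds.

Write $\{f,g\}=d\log f\wedge d\log g$. This symbol is alternating, turns products into sums, and satisfies $\{f,1+f\}=0$. We use four general facts.

**(C1)** Every element of $\mathcal A_0$ is an integral Laurent polynomial in any seed, with no negative powers of frozen variables [FZ2, I and II].

**(C2)** For mutable $k$, put $\hat y_k=\prod_lx_l^{b_{lk}}$. The exchange relation is
$$x_kx_k'=(1+\hat y_k)\prod_lx_l^{\max(-b_{lk},0)}.$$
If $l\ne k$ is mutable and $b_{lk}\ge0$, mutation at $k$ multiplies $\hat y_l$ by $(1+\hat y_k)^{b_{lk}}$ [FZ2, IV, Proposition 3.9].

**(C3)** The form $\omega=\sum_{l<k}b_{lk}\{x_l,x_k\}$ is invariant under mutation [GSV]. Together with the variables, it determines the matrix.

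**(C4)** With frozen variables inverted, a locally acyclic cluster algebra equals its upper cluster algebra. If freezing some variables gives a locally acyclic algebra, that algebra is the localization at those variables. An algebra covered by such localizations is locally acyclic [Mu].

### 2.3. The ambient category

The following results of [KKOP, §§3–5 and Theorem 9.4] hold for every word and every complete datum. None involves $v$.

**(K1)** The category $\mathscr C(\beta)$ depends only on the braid of $\beta$, and $K_0(\mathscr C(\beta))$ is the polynomial ring over $\mathbb Z$ in the classes $[C_a^\beta]$.

**(K2)** A commutation move swaps the two cuspidal classes involved. A braid move $(i,j,i)\to(j,i,j)$ replaces the three classes $(c_1,c_2,c_3)$ by $(c_3,c_1c_3-c_2,c_1)$. The other classes are unchanged. (In the notation of [KKOP], this expresses the identities $T_iT_jf_i=f_j$ and $T_if_j+T_jf_i=f_if_j$ at $q=1$.)

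**(K3)** Let $M_j[a,b]$ be the class of the affine determinantial module formed from the occurrences of $j$ in $[a,b]$. It is nonzero and depends only on those occurrences. It is $1$ if there are none, and $M_{i_a}[a,a]=[C_a^\beta]$. For $a<b$ with $i_a=i_b=i$, the T-system holds:
$$M_i[a+1,b]\,M_i[a,b-1]=M_i[a,b]\,M_i[a+1,b-1]+\prod_{j\sim i}M_j[a,b].$$

**(K4)** $K_0(\mathscr C(\beta))=\mathcal A_0(\mathbf s(\beta))$, with initial variables $D_a=M_{i_a}[1,a]$. Every cluster monomial is the class of a real simple module.

## 3. The Grothendieck ring is a ring of invariants

Identify $K_0(\mathscr C(\beta))\otimes\mathbb C$ with $R$ by $[C_a^\beta]=z_a$, as in [HJKP].

**Proposition 1.** *$K_0(\mathscr C_{v,\beta})\otimes\mathbb C=R^{U(v)}$. In particular, a simple object of $\mathscr C(\beta)$ lies in $\mathscr C_{v,\beta}$ if and only if its class is $U(v)$-invariant.*

*Proof.* The action of $U^+$ is compatible with extending a word on the right. It is also compatible with the substitutions in (K2). Indeed, for $i\sim j$,
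$$B_i(c_1)B_j(c_2)B_i(c_3)=B_j(c_3)B_i(c_1c_3-c_2)B_j(c_1),$$
and $B_i,B_j$ commute for distinct nonadjacent $i,j$. So a move preserves all flags except those strictly inside the altered subword. Those are determined by the flags at its two ends, because the subword is reduced.

Every positive braid left-divides a power of the half twist. Thus some extension of $\beta$ is braid equivalent to a prefix $\eta$ of $\dot\beta_v$, of length $N\ge m$. This gives an equivariant inclusion
$$R\subset\mathbb C[z_1',\dots,z_N'],\qquad z_a'=[C_a^{\eta}].$$
The first $m$ letters of $\eta$ form a reduced word for $v$, so the product of its first $m$ matrices parametrizes $U(v)\dot v$ isomorphically. Therefore $U(v)$ acts simply transitively on the first $m$ coordinates and fixes the others. Its invariants are $\mathbb C[z'_{m+1},\dots,z'_N]$.

By (K1), applied to the datum obtained after $m$ reflections, $K_0(\mathscr C^v)$ is the polynomial ring in the $[C_a^{\dot\beta_v}]$ with $a>m$. Hence
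$$R^{U(v)}=R\cap\bigl(K_0(\mathscr C^v)\otimes\mathbb C\bigr).$$
Both spaces on the right are spanned by simple classes, so their intersection is spanned by the common simple classes. ∎

We need two more facts about $R$.

**Lemma 2.** *$M_j[a,b]=\Delta_j\bigl(B_{i_a}(z_a)\cdots B_{i_b}(z_b)\bigr)$.*

*Proof.* We have $\Delta_j(B_j(c))=c$, and $\Delta_j$ is unchanged by multiplication on either side by $B_i(c)$ for $i\ne j$. By induction on $b-a$, it suffices to check that the minors satisfy the T-system. Use the identity [FZ1, Theorem 1.17]
$$\Delta_i(g)\Delta_i(\dot s_i^{-1}g\dot s_i)=\Delta_i(\dot s_i^{-1}g)\Delta_i(g\dot s_i)+\prod_{j\sim i}\Delta_j(g)$$
with $g=B_i(z_a)\cdots B_i(z_b)$. Since $\dot s_i^{-1}B_i(c)\in U^-$ and $B_i(c)\dot s_i\in\alpha_i^\vee(-1)U^+$, this is the T-system. ∎

Call a seed *embedded* if it is obtained from $\mathbf s(\beta)$ by mutating, freezing vertices, and deleting frozen vertices that have no mutable neighbour. A row that vanishes on the mutable columns still does so after mutation. Hence the variables of an embedded seed form part of a seed of $\mathcal A_0(\mathbf s(\beta))$.

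**Lemma 3** (cf. [GLS]). *The variables of an embedded seed are pairwise nonproportional irreducible elements of $R$.*

*Proof.* It suffices to treat a seed of $\mathcal A_0(\mathbf s(\beta))$. Its variables are algebraically independent. By (C1), every factor in $R$ of one of them is a scalar times a Laurent monomial. So we need only show that a Laurent monomial in $R$ has no negative exponent.

For frozen variables this is (C1). For mutable $k$, apply (C1) after mutating at $k$: the binomial $1+\hat y_k$ is not a unit in that Laurent ring. Here $\hat y_k\ne1$, because mutation preserves zero columns and (1) has none. ∎

## 4. An explicit seed

Define
$$v_0=v,\qquad v_a=\min(v_{a-1},s_{i_a}v_{a-1}),\qquad \rho_a=v_{a-1}^{-1}\alpha_{i_a},$$
and let
$$J=\{a:v_a=v_{a-1}\}=\{a:\rho_a>0\}.$$

This recursion is the greedy search for a reduced subword. Indeed, suppose $\beta$ contains a reduced word for $v$. By the exchange condition, it contains one starting at position $1$ exactly when $s_{i_1}v<v$. Inductively, the complement of $J$ is the set of selected positions. The condition $v\le\delta(\beta)$ is equivalent to $v_r=e$.

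In the next lemma, group elements have coefficients in $\mathbb C(z_1,\dots,z_r)$.

**Lemma 4.** *There are elements $u_a\in z_a+\mathbb C(z_1,\dots,z_{a-1})$ and $L_a\in U^-$, with $L_0=1$, such that*
$$\dot v^{-1}g_a\in L_aH_a\dot v_a^{-1}U^+,\qquad H_a=\prod_{b\in J,\ b\le a}\rho_b^\vee(u_b).\tag{6}$$
*The element $L_{a-1}^{-1}L_a$ lies in the root subgroup of whichever of $\pm\rho_a$ is negative. If $\rho_a=\alpha_i$, it equals $F_i(t_a)$, where for $a\in J$ we put*
$$t_a=\bigl(u_aH_{a-1}^{\rho_a}\bigr)^{-1}=u_a^{-1}\prod_{b\in J,\ b<a}u_b^{-(\rho_a,\rho_b)}.\tag{7}$$

*Proof.* Suppose $\dot v^{-1}g_{a-1}=L_{a-1}H_{a-1}\dot v_{a-1}^{-1}\xi$, with $\xi\in U^+$ and all factors defined over $\mathbb C(z_1,\dots,z_{a-1})$. Put $j=i_a$ and $u_a=z_a+\chi_j(\xi)$. By (4),
$$\dot v^{-1}g_a\in L_{a-1}H_{a-1}\dot v_{a-1}^{-1}B_j(u_a)U^+.$$
If $a\notin J$, then $\dot v_{a-1}=\dot s_j\dot v_a$, so
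$$\dot v_{a-1}^{-1}B_j(u_a)=\bigl(\dot v_{a-1}^{-1}E_j(u_a)\dot v_{a-1}\bigr)\dot v_a^{-1}.$$
If $a\in J$, then (3) gives
$$\dot v_{a}^{-1}B_j(u_a)\in\bigl(\dot v_a^{-1}F_j(1/u_a)\dot v_a\bigr)\rho_a^\vee(u_a)\dot v_a^{-1}U^+.$$
In both cases the bracket lies in the stated root subgroup. Move it to the left of $H_{a-1}$. ∎

Since $\dot v_a^{-1}U^+\dot v_a\subset U^-U^+$, equation (6) gives
$$H_a^\lambda=\Delta_\lambda(\dot v^{-1}g_a\dot v_a)\in R^{U(v)}\qquad(\lambda\text{ dominant}).\tag{8}$$
Invariance follows from (5), (6) and $\dot v^{-1}U(v)\dot v\subset U^-$. In particular, $u_a$ is $U(v)$-invariant for $a\in J$.

**The variables.** For $a\in J$, write $u_a=x_a/P_a$ in lowest terms. Then $P_a$ involves only $z_1,\dots,z_{a-1}$. The numerator $x_a$ is primitive of degree one in $z_a$, so it is irreducible.

For $\lambda=\sum_j\varpi_j$, the function $H_a^\lambda=H_{a-1}^\lambda u_a^{(\lambda,\rho_a)}$ is a polynomial, and $(\lambda,\rho_a)>0$. Thus $P_a$ divides $H_{a-1}^\lambda$. By induction we may fix the scalars so that
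$$u_a=x_a/P_a,\qquad P_a\text{ a monomial in the }x_b\text{ with }b<a.\tag{9}$$
The $x_a$ are algebraically independent. They are Laurent monomials in the $u_b$, $b\in J$, and hence are $U(v)$-invariant.

**The frozen vertices.** Let $\operatorname{ord}_k$ be the order of vanishing along $x_k$. By (8),
$$\operatorname{ord}_kH_a:=\sum_{b\in J,\ b\le a}\operatorname{ord}_k(u_b)\,\rho_b\ \in\ \sum_j\mathbb Z_{\ge0}\,\alpha_j.\tag{10}$$
Put $\gamma_k=\operatorname{ord}_kH_r$, and declare $k$ frozen if $\gamma_k\ne0$. Thus the frozen variables are exactly the irreducible factors of $\prod_j\Delta_j(\dot v^{-1}g_r)$.

**The matrix.** Define it by the form
$$\omega=\tfrac12\sum_{a\in J}\{t_a,u_a\}.$$
Explicitly, $b_{lk}=(c_{lk}-c_{kl})/2$, where $c_{lk}=\sum_{a\in J}\operatorname{ord}_l(t_a)\operatorname{ord}_k(u_a)$. Equation (7) gives $c_{lk}+c_{kl}=-(\gamma_l,\gamma_k)$. So for mutable $k$ we have $b_{lk}=c_{lk}\in\mathbb Z$, and
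$$\hat y_k=\prod_{a\in J}t_a^{\operatorname{ord}_k(u_a)}.\tag{11}$$

Call the resulting seed $\Sigma(v,\beta)$.

**Lemma 5.** *$\Sigma(e,\beta)=\mathbf s(\beta)$.*

*Proof.* Here $\rho_a=\alpha_{i_a}$, and $H_a^{\varpi_j}=M_j[1,a]$ by Lemma 2. Thus $u_a=D_a/D_{a^-}$, with $D_{-\infty}=1$. Lemma 3 gives $x_a=D_a$, and the frozen vertices are the last occurrences of each letter. By (7) and (11),
$$\hat y_k=\frac{t_k}{t_{k^+}}=\frac{D_{k^+}}{D_{k^-}}\prod_{j\sim i_k}\frac{M_j[1,k]}{M_j[1,k^+]}.$$
Its exponents are those in (1). ∎

## 5. From $v$ to $vs_i$

Suppose $v^+=vs_i>v$. A superscript $+$ on the data of Section 4 refers to $v^+$. Each $v_a$ is a right factor of a reduced expression of $v$, so $v_a\alpha_i>0$. In particular, no $\rho_a$ equals $-\alpha_i$.

Call the positions with $\rho_a=\alpha_i$ *active*, and list them as $q_1<\dots<q_n$. Call the other elements of $J$ *passive*.

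The reflection $s_i$ preserves the sign of every root other than $\pm\alpha_i$. The recursion therefore gives $v_a^+=v_as_i$ before the first active position, and $v_a^+=v_a$ from that position on. So $v^+\le\delta(\beta)$ exactly when $n\ge1$. We assume this for the rest of the section. Then $J^+=J\setminus\{q_1\}$.

Put
$$X_s=x_{q_s},\qquad f_s=t_{q_1}+\dots+t_{q_s},$$
with $X_0=1$, $f_0=0$, $q_0=0$ and $q_{n+1}=r+1$. For $s\ge1$ we have $f_s\ne0$, since its last term is the only one that involves $z_{q_s}$. Let $\Pi$ be the group of Laurent monomials, with coefficient $1$, in the passive variables.

**Lemma 6.** *For $a<q_1$ we have $H_a^+=s_i(H_a)$. For $s\ge1$ and $q_s\le a<q_{s+1}$ we have $H_a^+=\alpha_i^\vee(f_s)H_a$.*

*Proof.* For $q_s\le a<q_{s+1}$, Lemma 4 gives $\chi_i(L_a)=f_s$. Hence
$$\dot s_i^{-1}\dot v^{-1}g_a\in U^-\,\dot s_i^{-1}F_i(f_s)\,H_a\dot v_a^{-1}U^+.$$
For $s=0$, move $\dot s_i^{-1}$ past $H_a$. For $s\ge1$, apply (3); the factor $E_i(1/f_s)$ is absorbed into $U^+$ because $v_a\alpha_i>0$. In either case, read off $H_a^+$ from (8). ∎

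Consequently $(u_a^+,t_a^+)=(u_a,t_a)$ for passive $a<q_1$, and at the remaining elements of $J^+$,
$$(u_a^+,t_a^+)=\begin{cases}\bigl(u_a,\ t_af_s^{-(\alpha_i,\rho_a)}\bigr)&\text{if } q_s<a<q_{s+1},\\[2pt] \bigl(u_af_s/f_{s-1},\ t_a/(f_{s-1}f_s)\bigr)&\text{if } a=q_s,\ s\ge2.\end{cases}\tag{12}$$

**Lemma 7.** *We have $u_a\in\Pi$ for passive $a$, and*
$$u_{q_s}\in X_sX_{s-1}^{-1}\,\Pi,\qquad t_{q_s}\in(X_{s-1}X_s)^{-1}\,\Pi.$$
*For $s<n$, the vertex $q_s$ is mutable and $\hat y_{q_s}=t_{q_s}/t_{q_{s+1}}$. The vertex $q_n$ is frozen, with $\gamma_{q_n}=\alpha_i$.*

*Proof.* Take orders along $X_s$. By (9), $\operatorname{ord}u_a$ is $0$ before $q_s$, is $1$ at $q_s$, and is nonpositive afterwards. Since $\rho_{q_s}$ is simple, (10) allows at most one negative value. That value must be $-1$ and must occur at an active position.

Suppose $s<n$ and $\operatorname{ord}u_{q_{s+1}}=0$. By (7), the orders of $t_{q_1},\dots,t_{q_{s+1}}$ are $0,\dots,0,-1,-2$. Then the polynomial
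$$(H^+_{q_{s+1}})^{\varpi_i}=f_{s+1}H_{q_{s+1}}^{\varpi_i}$$
has order $-2+1<0$, which is impossible. This proves the assertions about the $u_a$. The rest follows from (7), (10) and (11). ∎

The *sweep* is the sequence of mutations at $q_1,\dots,q_{n-1}$, in this order. Let $X_s'$ be the variable it creates at $q_s$, and put $X_0'=1$.

**Proposition 8.** *Suppose $\Sigma(v,\beta)$ is embedded. Then:*

1. *Just before the mutation at $q_s$, there is one arrow $q_s\to q_{s+1}$.*
2. *$x^+_{q_{s+1}}=X'_s$ for $1\le s<n$, and $x_a^+=x_a$ for passive $a$.*
3. *$f_nX_n\in R$.*
4. *After the sweep, no arrow goes from a mutable vertex to $q_n$. Freezing the neighbours of $q_n$ and deleting $q_n$ gives $\Sigma(v^+,\beta)$, which is therefore embedded.*

*Proof.* **(1)** We show inductively that
$$X_s'\in f_{s+1}X_{s+1}\Pi\qquad(0\le s<n).\tag{13}$$
For $s=0$ this is Lemma 7. Let $s\ge1$, and assume (13) for $s-1$. Assume also that, just before mutation at $q_s$, we have $\hat y_{q_s}=f_s/t_{q_{s+1}}$, while the later $\hat y_{q_{s'}}$ have their initial values. This holds for $s=1$.

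By Lemma 7, $\hat y_{q_s}\in X'_{s-1}X_{s+1}\Pi$. This proves (1) and shows that the denominator of $\hat y_{q_s}$ lies in $\Pi$. Since $1+\hat y_{q_s}=f_{s+1}/t_{q_{s+1}}$, the exchange relation gives
$$X_sX_s'\in f_{s+1}X_sX_{s+1}\Pi,$$
which is (13). If $s+1<n$, then by (C2) the mutation changes $\hat y_{q_{s+1}}$ to $f_{s+1}/t_{q_{s+2}}$ and leaves the later ones unchanged. The induction continues.

**(2)** By (12), (13) and Lemma 7,
$$u^+_{q_{s+1}}\in X_s'(X'_{s-1})^{-1}\Pi,\qquad u_a^+=u_a\in\Pi\quad(a\text{ passive}).$$
By Lemma 3, the irreducible numerators $x^+_{q_{s+1}}$ and $x_a^+$ are proportional to $X'_s$ and $x_a$. The scalars are $1$, because every variable of $\Sigma(v^+,\beta)$ is a Laurent monomial in the $u_b^+$.

**(3)** Let $\xi=\dot vE_i(1)\dot v^{-1}\in U(v^+)$. By (5) and (6),
$$H_r^{\varpi_i}(\xi\cdot z)=\Delta_i\bigl(E_i(1)L_rH_r\bigr)=(1+f_n)H_r^{\varpi_i}.$$
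Now $H_r^{\varpi_i}\in X_n\Pi$, and the passive variables are $U(v^+)$-invariant by (2). Hence $f_nX_n=X_n(\xi\cdot z)-X_n(z)$ is a polynomial.

**(4)** We first prove
$$2\omega^+-2\omega=\{H_r^{\alpha_i},f_n\}.\tag{14}$$
More precisely, for $s\ge1$ and $q_s\le a<q_{s+1}$, we claim that the terms on the left with index at most $a$ sum to $\{H_a^{\alpha_i},f_s\}$.

The terms before $q_1$ cancel. At an active position, write $u=u_a$ and $t=t_a$, so that $H_{a-1}^{\alpha_i}=1/(ut)$ and $H_a^{\alpha_i}=u/t$. At $q_1$ the claim is $-\{t,u\}=\{u/t,t\}$, which holds. At a later passive position, both sides increase by $(\alpha_i,\rho_a)\{u_a,f_s\}$, by (12). At $q_s$ with $s\ge2$, put $f=f_{s-1}$ and $f'=f+t$. The two increments differ by
$$\Bigl\{\frac t{ff'},\frac{uf'}f\Bigr\}-\{t,u\}-\Bigl\{\frac ut,f'\Bigr\}+\Bigl\{\frac1{ut},f\Bigr\}=2\Bigl\{\frac tf,1+\frac tf\Bigr\}=0.$$
This proves (14).

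By (13), (2) and (3),
$$f_n=X_n^{-1}\prod_{k\in J^+}(x_k^+)^{m_k}\qquad\text{with all }m_k\ge0.$$
Since $H_r^+=\alpha_i^\vee(f_n)H_r$, the variable $x_k^+$ is mutable in $\Sigma(v^+,\beta)$ exactly when it is mutable in the swept seed and $m_k=0$.

By (C3), the swept seed has form $\omega=\omega^++\frac12\{f_n,H_r^{\alpha_i}\}$. Here $\omega^+$ does not involve $X_n$, and $H_r^{\alpha_i}$ is $X_n^2$ times a Laurent monomial in the other frozen variables.

Let $x_k^+$ be mutable in the swept seed. The coefficient of $\{x_k^+,X_n\}$ in $\omega$ is $m_k$, so there are exactly $m_k$ arrows from $X_n$ to $x_k^+$. If $m_k=0$, then $x_k^+$ does not occur in $\{f_n,H_r^{\alpha_i}\}$, so its columns for $\omega$ and $\omega^+$ agree. This proves (4). ∎

*Example.* In type $A_2$, take $\beta=(1,2,2,1)$, $v=e$ and $i=2$. The active variables are $X_1=z_2$ and $X_2=z_2z_3-1$. One finds $X_1'=z_3$ and $f_2X_2=z_1z_3$. So deleting $X_2$ freezes $z_1$ and $z_3$.

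**Corollary 9.** *For every $v\le\delta(\beta)$, the seed $\Sigma(v,\beta)$ is embedded and equals $\mathbf s(v,\beta)$ up to relabelling.*

*Proof.* Put $v^{(d)}=s_{i_{p_1}}\cdots s_{i_{p_d}}$ and $p_0=0$. A left descent of a prefix of a reduced word is a left descent of the whole word. So the greedy recursion for $v^{(d)}$ selects exactly $p_1,\dots,p_d$. Label its $e$-th unselected occurrence of $j$ by $(j,e)$.

Start from Lemma 5, and apply Proposition 8 to each step $v^{(d-1)}\to v^{(d)}$. In this step $q_1=p_d$, and $\rho_a=\alpha_{i_a}$ for $a>p_{d-1}$. The active positions are therefore the occurrences of $i=i_{p_d}$ from $p_d$ on. Their labels are $(i,\tau_d+1),\dots,h_d$, so the sweep is the sequence (2). Removing $q_1$ gives $q_{s+1}$ the old label of $q_s$, in agreement with Proposition 8(2).

The only difference from the definition of $\mathbf s(v,\beta)$ is that we freeze and delete after each stage. But after stage $d$ we never mutate at $h_d$ or at one of its neighbours. If $h_d$ is retained, its arrows therefore never change, and its variable enters no later exchange relation. Postponing all freezing and deletion gives the same seed. ∎

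In particular, the hypothesis of Proposition 8 always holds.

## 6. Local acyclicity

Call a quiver *good* if every seed whose mutable part is that quiver, possibly with extra isolated vertices, has a locally acyclic cluster algebra. The empty quiver is good, and goodness is invariant under mutation.

**Lemma 10** (cf. [GLSBS, Proposition 5.5]). *Let $q$ be a source of a quiver $\Gamma$, with set of neighbours $N$. If $\Gamma-q$ and $\Gamma-q-N$ are good, so is $\Gamma$.*

*Proof.* One monomial in the exchange relation at $q$ involves only frozen variables, so it is a unit. The other is divisible by $\prod_{k\in N}x_k$. Hence $x_q$ and $\prod_{k\in N}x_k$ generate the unit ideal. Freezing $q$ gives a locally acyclic algebra. So does freezing $N$, which isolates $q$. Apply (C4). ∎

Let $\Gamma(v,\beta)$ be the mutable part of the quiver of $\Sigma(v,\beta)$.

**Proposition 11.** *Every $\Gamma(v,\beta)$ is good.*

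*Proof.* Induct on $r$, the case $r=0$ being trivial. Write $\beta=\beta'i$. It suffices to treat $v$ and $v^+=vs_i$ together, where $v<v^+$ and $v\le\delta(\beta)$. We use the notation of Section 5.

Since $v_{r-1}\in\{e,s_i\}$ and $v_{r-1}\alpha_i>0$, we have $v_{r-1}=e$. Thus $v\le\delta(\beta')$ and $q_n=r$. The seed $\Sigma(v,\beta)$ has the variables of $\Sigma(v,\beta')$ together with $x_r$, and its form has the extra term $\frac12\{t_r,u_r\}$.

We compare the mutable sets. Let $S$ be that of $\Sigma(v,\beta')$. For $k\in J\setminus\{r\}$, put $e_k=-\operatorname{ord}_ku_r\ge0$. Then
$$\gamma_k=\operatorname{ord}_kH_{r-1}-e_k\alpha_i.$$

If $k\in S$, then (10) forces $e_k=0$. So $k$ stays mutable, and $x_k$ occurs in neither $u_r$ nor $t_r$. Its column is unchanged, with entry zero in row $r$.

Conversely, let $k$ be passive with $\gamma_k=0$. Then (7) gives $\operatorname{ord}_kt_r=e_k-2e_k=-e_k$. But $t_r=f_n-f_{n-1}$ has no pole along $x_k$, by Proposition 8(3) for $\beta$ and, when $n\ge2$, for $\beta'$. So $e_k=0$ and $k\in S$.

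Lemma 7 handles the active vertices. Thus the mutable set of $\Sigma(v,\beta)$ is $S$ if $n=1$, and $S\sqcup\{q_{n-1}\}$ if $n\ge2$.

If $n=1$, the sweep is empty and $r$ has no mutable neighbour. Hence $\Gamma(v^+,\beta)=\Gamma(v,\beta)=\Gamma(v,\beta')$, which is good.

If $n\ge2$, put $q=q_{n-1}$, and let $\Gamma'$ be obtained from $\Gamma(v,\beta)$ by mutating at $q_1,\dots,q_{n-2}$. On the columns indexed by $S$, this is the sweep for $\beta'$. By Proposition 8(4):

- $q$ is a source of $\Gamma'$;
- $\Gamma'-q$ is mutation equivalent to $\Gamma(v,\beta')$;
- deleting $q$ and its neighbours from $\Gamma'$ leaves $\Gamma(v^+,\beta')$.

By induction and Lemma 10, $\Gamma'$ is good. Hence so is $\Gamma(v,\beta)$.

One more mutation, at $q$, completes the sweep for $\beta$. Before it, $r$ has no neighbour in $S$, and there is an arrow $q\to r$ by Proposition 8(1). So $q$ is a source in the quiver on $S\cup\{q,r\}$, and there the mutation only reverses the arrows at $q$. Afterwards $q$ is the only mutable neighbour of $r$. Proposition 8(4) gives $\Gamma(v^+,\beta)=\Gamma'-q$, which is good. ∎

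## 7. Proof of the theorem

Put $\mathcal A_0=\mathcal A_0(\mathbf s(v,\beta))$ and $K=K_0(\mathscr C_{v,\beta})$.

**Part (a).** By Corollary 9, $\mathcal A_0$ is a subring of $K_0(\mathscr C(\beta))$, and its cluster monomials are cluster monomials of $\mathbf s(\beta)$. By (K4), they are classes of real simple modules. They are rational functions of the $x_a$, so they are $U(v)$-invariant. By Proposition 1, these modules lie in $\mathscr C_{v,\beta}$.

**Part (b).** This follows from Corollary 9 and Proposition 11.

**Parts (c) and (d).** The locus where all frozen variables are nonzero is
$$\Omega=\{z\in\mathbb C^r:\Delta_j(\dot v^{-1}g_r)\ne0\text{ for all }j\}=\{z:g_r\in\dot vU^-B^+\}.$$
The factorization $vU^-v^{-1}=U(v)\cdot(U^-\cap vU^-v^{-1})$ gives an isomorphism
$$U(v)\times B^-vB^+/B^+\ \xrightarrow{\ \sim\ }\ vU^-B^+/B^+.$$
Pulling back along the equivariant map $z\mapsto g_rB^+$ gives $U(v)\times\mathring{\mathcal Z}_{v,\beta}\cong\Omega$. The frozen variables are invariant, so Proposition 1 yields
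$$\mathbb C[\mathring{\mathcal Z}_{v,\beta}]\cong\mathbb C[\Omega]^{U(v)}=(R^{U(v)})_{\rm loc}=K_{\rm loc}\otimes\mathbb C.\tag{15}$$
In particular, $R^{U(v)}$ has transcendence degree $r-m=|J|$.

Let $f\in K$, and let $\mathbf x$ be the set of variables of any seed of $\mathcal A_0$. These are $r-m$ algebraically independent invariants, so $f$ is algebraic over $\mathbb C(\mathbf x)$. Extend $\mathbf x$ to a seed of $\mathcal A_0(\mathbf s(\beta))$. By (C1), $f$ is an integral Laurent polynomial in that seed. Being algebraic over $\mathbb C(\mathbf x)$, it involves none of the added variables.

Thus $f$ lies in the upper cluster algebra of $\mathbf s(v,\beta)$. By (b) and (C4),
$$\mathcal A_0\subset K\subset(\mathcal A_0)_{\rm loc}.$$
Hence $K_{\rm loc}=(\mathcal A_0)_{\rm loc}$. With Proposition 1 this proves (d), and with (15) it proves (c). ∎

## References

[Bi1] Y. Bi, *Towards monoidal categorifications of twisted products of flag varieties*, arXiv:2602.11559.

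[Bi2] Y. Bi, *Monoidal categorification and quantization of braid varieties*, arXiv:2609.02962.

[BY] H. Bao and J. Y. Ye, *Upper cluster structure on Kac–Moody Richardson varieties*, arXiv:2506.10382.

[CGGLSS] R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen and J. Simental, *Cluster structures on braid varieties*, J. Amer. Math. Soc. 38 (2025).

[Ch] J. Cheah, *Frayed Demazure weaves for Poisson-compatible cluster structures on Bott–Samelson charts*, arXiv:2606.05823.

[FZ1] S. Fomin and A. Zelevinsky, *Double Bruhat cells and total positivity*, J. Amer. Math. Soc. 12 (1999).

[FZ2] S. Fomin and A. Zelevinsky, *Cluster algebras* I, J. Amer. Math. Soc. 15 (2002); II, Invent. Math. 154 (2003); IV, Compos. Math. 143 (2007).

[GLS] C. Geiss, B. Leclerc and J. Schröer, *Factorial cluster algebras*, Doc. Math. 18 (2013).

[GLSB] P. Galashin, T. Lam and M. Sherman-Bennett, *Braid variety cluster structures, II: general type*, Invent. Math. 243 (2026).

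[GLSBS] P. Galashin, T. Lam, M. Sherman-Bennett and D. Speyer, *Braid variety cluster structures, I: 3D plabic graphs*, arXiv:2210.04778.

[GSV] M. Gekhtman, M. Shapiro and A. Vainshtein, *Cluster algebras and Weil–Petersson forms*, Duke Math. J. 127 (2005).

[HJKP] J. Huh, W.-S. Jung, M. Kim and E. Park, *A comparison of cluster algebra structures arising from $i$-boxes and Demazure weaves*, arXiv:2606.07493.

[KKOP] M. Kashiwara, M. Kim, S.-j. Oh and E. Park, *Monoidal categorification and quantum affine algebras III*, arXiv:2509.14552.

[L] B. Leclerc, *Cluster structures on strata of flag varieties*, Adv. Math. 300 (2016).

[Mé] É. Ménard, *Cluster algebras associated with open Richardson varieties: an algorithm to compute initial seeds*, arXiv:2201.10292.

[MR] R. Marsh and K. Rietsch, *Parametrizations of flag varieties*, Represent. Theory 8 (2004).

[Mu] G. Muller, *$\mathcal A=\mathcal U$ for locally acyclic cluster algebras*, SIGMA 10 (2014), 094.

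[Q] F. Qin, *Analogs of the dual canonical bases for cluster algebras from Lie theory*, arXiv:2407.02480.
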